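\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CO}{\mathrm{CO}_{2,1}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\vv}{\mathbf{v}}

\title{Kepler's orbital symmetries: a proof by tangent pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bor and Jackman showed that the conics with a focus at the origin admit a 7-dimensional local group of symmetries, the largest possible for a 3-parameter family of plane curves. They construct this group in projective 3-space and invoke a theorem of Lie on third order ODEs to exclude further symmetries.

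We find all the symmetries directly, using the chain rule and linear algebra. A diffeomorphism acts affinely on the second derivatives of mutually tangent curves. For Kepler orbits this forces it to act affinely on the whole space of orbits, and a formula for the diffeomorphism follows. The argument covers every symmetry, whether or not it comes from a flow. Lie's bound is needed only for the comparison with other families, and we include a short proof of it from the same observation.
\end{abstract}

\tableofcontents

\section{Introduction and statement of main results}

A particle attracted to the origin by an inverse square force, with non-zero angular momentum, travels along a curve
\begin{equation}\label{eq:orbit}
ax+by+cr=1,\qquad r=\sqrt{x^2+y^2},
\end{equation}
with $c>0$. These curves are the {\em Kepler orbits}: the ellipses, parabolas and attractive branches of hyperbolas that have the origin as a focus.

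\subsection{Orbital symmetries}

Which local diffeomorphisms of $\R^2\setminus 0$ carry arcs of orbits to arcs of orbits? G.~Bor and C.~Jackman call such maps {\em orbital symmetries}. Our purpose is to give an elementary, self-contained proof of their main result \cite[Theorem 1]{BJ}.

\begin{theorem}\label{thm:main}
The pseudo-group of orbital symmetries of the Kepler problem has dimension $7$. Its infinitesimal generators are exactly the linear combinations of
\begin{equation}\label{eq:vf}
r\partial_r,\quad \partial_\theta,\quad r\partial_x,\quad r\partial_y,\quad
-xr\partial_r,\quad -yr\partial_r,\quad -r^2\partial_r .
\end{equation}
No 3-parameter family of plane curves has a symmetry group of larger dimension.
\end{theorem}

As in \cite{BJ}, a 3-parameter family is one given locally by the solutions of a smooth ODE $y'''=F(x,y,y',y'')$.

The inequality $c>0$ calls for a convention, since the last field in \eqref{eq:vf} shifts $c$ by a constant. One can either admit all the curves \eqref{eq:orbit}, including lines and repelling branches, or localize in the space of curves, as in the Appendix of \cite{BJ}, and test a map only on the Kepler arcs near a given one. Our proof covers both conventions. From now on an {\em orbit} is any curve \eqref{eq:orbit}.

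\subsection{The space of orbits}

To a point $z=(x,y)\ne0$ assign the column vector $\q(z)=(x,y,r)^t$. To a row vector $\p=(a,b,c)$ assign the orbit $K_\p=\{z\mid \p\,\q(z)=1\}$. Rows and columns both carry the Minkowski form $\|(a,b,c)\|^2=a^2+b^2-c^2$, whose zeros are the {\em null} vectors. Thus $\q$ identifies $\R^2\setminus0$ with the upper half of the null cone.

Let $\CO$ be the 4-dimensional group of invertible matrices preserving this form up to a factor. For $A\in\CO$ and a row vector $\kk$, let $\Phi_{A,\kk}$ be the map $z\mapsto\hat z$ given by
\begin{equation}\label{eq:map}
\q(\hat z)=\frac{A\,\q(z)}{1+\kk\,\q(z)} .
\end{equation}
Its domain is the open set where the right-hand side is defined and has positive third entry. We deduce Theorem \ref{thm:main} from the following description.

\begin{theorem}\label{thm:all}
{\rm (a)} The map $\Phi_{A,\kk}$ is a diffeomorphism onto its image, and takes points of $K_\p$ to points of $K_{(\p+\kk)A^{-1}}$.

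{\rm (b)} Let $\Phi$ be a $C^2$ diffeomorphism between open subsets of $\R^2\setminus 0$, defined near a point $z_0\in K_{\p_0}$. Suppose that for all $\p$ near $\p_0$ it maps the arc of $K_\p$ in a fixed neighborhood of $z_0$ into an orbit. Then $\Phi=\Phi_{A,\kk}$ near $z_0$, for a unique pair $(A,\kk)$.
\end{theorem}

\subsection{Sketch of proof}

Part (a) is a one-line identity. For (b), let $P$ be the map that $\Phi$ induces on the space of orbits. The orbits tangent to each other at a given point form a null line, on which the second derivative at that point is an affine parameter. By the chain rule, $P$ maps this line {\em affinely} to another null line. In a basis of null vectors, $P$ is therefore affine in each coordinate separately. Each mixed derivative $\partial_i\partial_jP$ turns out to be parallel to two different null directions, so it vanishes. Hence $P$ is affine, and this is Equation \eqref{eq:map} in dual form.

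\medskip\noindent{\bf Techniques.} The proof of Theorem \ref{thm:all} uses the chain rule for second derivatives and linear algebra in $\R^3$. The Appendix also uses the inverse function theorem and the basic existence, uniqueness and smoothness theorem for ODEs. No result from the references is assumed.

\section{Wider context: counting symmetries vs finding them}

There are three earlier routes to Theorem \ref{thm:main}. The first is to solve Lie's determining equations for the infinitesimal symmetries \cite[Chapter 6]{O}. The second, that of \cite{BJ}, constructs the maps \eqref{eq:map} as projective automorphisms of a cone and then quotes Lie's bound of $7$. The converse direction is thus supplied by the general theory. Being a dimension count, it identifies the Lie algebra, and does not by itself list the symmetries outside the identity component.

The third route starts from the linear equation $\rho'''+\rho'=0$ satisfied by $\rho=1/r$. The point transformations between linear equations are known from the work of St\"ackel \cite{St}, Laguerre and Forsyth. They are found by transforming third derivatives, comparing coefficients and solving a Schwarzian equation; see \cite[Section 2]{BPS}. Theorem \ref{thm:all} can be extracted from that theory, so our contribution is its proof, which needs no third derivatives of $\Phi$, no determining equations and no a priori bound.

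Several ingredients are borrowed. Formula \eqref{eq:map}, its differentiation to give \eqref{eq:vf}, and the correspondence between tangent pencils and null lines are in \cite{BJ}. The group is the classical one of plane Laguerre geometry. For the history of the maps with $A=I$ and $\kk=(k_1,k_2,0)$ in mechanics, see \cite{Sz}.

Our proof that $P$ is affine is modeled on the use of doubly ruled surfaces by Alexandrov \cite{Al} and Zeeman \cite{Z} in characterizing the Lorentz group; see also \cite{AS} on maps preserving lines in finitely many directions. Those theorems concern maps of the whole space. Locally, preserving null lines is not enough, as the inversion $\p\mapsto\p/\|\p\|^2$ shows. What makes the present case easy is that the chain rule also preserves the affine parameter on each null line.

Finally, the bound in the Appendix is Lie's, and so is the method of fixing enough solutions to make a symmetry trivial. See \cite[pp.~294--301]{Lie} and \cite[Section 2]{GG}.

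\section{A reminder on orbits and the null cone}

In the coordinates $(\theta,\rho)$, where $\rho=1/r$, the orbit $K_\p$ is the part with $\rho>0$ of the graph of
\[
f_\p(\theta)=a\cos\theta+b\sin\theta+c .
\]
In particular, distinct points of an orbit have distinct polar angles. The function $f_\p$ is linear in $\p$, and its value and first two derivatives at any one angle determine $\p$. For the null vector $\vv_\alpha=(-\cos\alpha,-\sin\alpha,1)$ we have $f_{\vv_\alpha}(\theta)=1-\cos(\theta-\alpha)$. Hence
\begin{equation}\label{eq:jet}
(f_\p,f_\p',f_\p'')(\alpha)=(0,0,t)\quad\Longleftrightarrow\quad \p=t\vv_\alpha .
\end{equation}

\begin{lemma}\label{lem:cone}
{\rm (a)} Three pairwise non-parallel null vectors are linearly independent. A segment contained in the null cone lies on a line through $0$.

{\rm (b)} A quadratic form that vanishes on a non-empty open part of the null cone is a multiple of the Minkowski form.
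\end{lemma}

\begin{proof}
(a) A line meets a circle at most twice, so a plane through $0$ contains at most two rulings of the cone. Both claims follow.

(b) The value of the form at $(\cos\theta,\sin\theta,1)$ is a trigonometric polynomial vanishing on an interval, so its five coefficients are zero. This says that the form has no mixed terms and that its diagonal is proportional to $(1,1,-1)$.
\end{proof}

\section{The geometry of tangent curves}

The following standard fact holds in any coordinates on the plane.

\begin{lemma}\label{lem:tangent}
Suppose the graphs of $f_0,f_1$ are tangent at a point $z$, and a $C^2$ diffeomorphism $\Phi$ maps them into the graphs of $g_0,g_1$. Then the latter are tangent at $\Phi(z)$, and the second derivatives at the points of tangency satisfy
\[
g_1''-g_0''=\lambda\,(f_1''-f_0''),
\]
where $\lambda\neq0$ depends only on $d\Phi_z$ and the common tangent line at $z$.
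\end{lemma}

\begin{proof}
Parametrize the two graphs by the first coordinate. At $z$ they have the same velocity $w=(1,f_0')$, and their accelerations differ by $e=(0,f_1''-f_0'')$. By the chain rule, their images have the same velocity $W=d\Phi_z\,w$, and accelerations differing by $d\Phi_z\, e$. A curve moving along the graph of $g$ with velocity $W=(W_1,W_2)\ne0$ has $W_1\neq 0$ and $\det(W,\dot W)=g''W_1^3$. Since $\det(w,e)=f_1''-f_0''$, the claim holds with $\lambda=\det (d\Phi_z)/W_1^3$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:all}}

\paragraph{Proof of Theorem \ref{thm:all}.}
(a) The inverse of $\Phi_{A,\kk}$ is $\Phi_{A^{-1},-\kk A^{-1}}$. Writing $\q=\q(z)$ and $\hat\q=\q(\hat z)$, we have
\[
(\p+\kk)A^{-1}\hat\q-1=\frac{\p\q-1}{1+\kk\q},
\]
which vanishes for $z\in K_\p$.

\medskip\noindent (b) Choose an open interval $J$ around the polar angle of $z_0$ and a neighborhood $U$ of $\p_0$ so that, for $\p\in U$, the arc $\gamma_\p=\{(\theta,f_\p(\theta))\mid\theta\in J\}$ is mapped by $\Phi$ into an orbit. Call this orbit $K_{P(\p)}$.

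\medskip\noindent{\em Step 1: $P$ is affine along null lines.}
Fix $\p\in U$ and $\alpha\in J$, and let $\beta$ be the polar angle of $\Phi(\alpha,f_\p(\alpha))$. By \eqref{eq:jet}, adding $t\vv_\alpha$ to $\p$ keeps the value and slope of $f_\p$ at $\alpha$, and adds $t$ to its second derivative. By Lemma \ref{lem:tangent}, it then keeps the value and slope of $f_{P(\p)}$ at $\beta$, and adds $\lambda t$ to its second derivative, with $\lambda\ne0$ independent of $t$. Using \eqref{eq:jet} again,
\begin{equation}\label{eq:null}
P(\p+t\vv_\alpha)=P(\p)+t\lambda\vv_\beta\qquad\text{whenever }\p+t\vv_\alpha\in U.
\end{equation}

\noindent{\em Step 2: $P$ is affine.}
Take three distinct angles $\alpha_1,\alpha_2,\alpha_3\in J$. Use coordinates in the basis $\vv_{\alpha_1},\vv_{\alpha_2},\vv_{\alpha_3}$, and shrink $U$ to an open coordinate box. By \eqref{eq:null}, $P$ is affine in each coordinate separately, so it is a polynomial with $\partial_i^2P=0$. Also by \eqref{eq:null}, the three vectors $\partial_iP(\p)$ are null and non-zero. They are pairwise non-parallel, because their angles $\beta$ belong to three distinct points of $K_{P(\p)}$.

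Let $i\ne j$. As the $j$-th coordinate varies, $\partial_iP$ varies affinely and stays in the null cone. By Lemma \ref{lem:cone}(a), $\partial_j\partial_iP$ is a multiple of $\partial_iP$. By symmetry it is also a multiple of $\partial_jP$, so it is zero. Thus $P$ is affine. Its linear part is invertible, since the $\partial_iP$ are independent by the same lemma. We may therefore write
\[
P(\p)=(\p+\kk)A^{-1},\qquad A\in\mathrm{GL}_3(\R).
\]

\noindent{\em Step 3: $P$ determines $\Phi$.}
The arcs $\gamma_\p$, $\p\in U$, fill a neighborhood of $z_0$. Take $z$ in this neighborhood and put $\q=\q(z)$, $\hat\q=\q(\Phi(z))$. The affine function $\p\mapsto(\p+\kk)A^{-1}\hat\q-1$ vanishes on $U\cap\{\p\q=1\}$, a non-empty open part of a plane. Hence for some $\mu\in\R$,
\[
(\p+\kk)A^{-1}\hat\q-1=\mu\,(\p\q-1)\qquad\text{for all }\p .
\]
The linear terms give $\hat\q=\mu A\q$, and the constant terms then give $\mu(1+\kk\q)=1$. This is Equation \eqref{eq:map}. Since $\hat\q$ is null, $\|A\q\|^2$ vanishes on an open part of the null cone, so $A\in\CO$ by Lemma \ref{lem:cone}(b). The pair $(A,\kk)$ is unique because, by part (a), it can be read off from $P$. \hfill$\square$

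\paragraph{Proof of Theorem \ref{thm:main}.}
By Theorem \ref{thm:all}, the orbital symmetries are locally the maps $\Phi_{A,\kk}$, and different pairs give different germs. (Under the second convention of Section 1.1, one keeps the pairs for which the image of the given Kepler arc has $c>0$. This is an open condition, satisfied near $(I,0)$.) The pairs compose by the rule
\[
(A',\kk')(A,\kk)=(A'A,\ \kk+\kk'A),
\]
and so form the 7-dimensional Lie group $\CO\ltimes\R^3$.

A smooth flow $\Phi_t$ of symmetries gives a smooth curve in this group. Indeed, for three points $z_i\in\gamma_\p$, the vector $P_t(\p)$ solves the three independent linear equations $P_t(\p)\,\q(\Phi_t(z_i))=1$, so it is smooth in $t$. The infinitesimal symmetries are therefore exactly the derivatives of \eqref{eq:map} at $(I,0)$:
\[
\dot\q=B\q-(\mm\q)\q,\qquad B\in\mathrm{Lie}(\CO),\quad \mm\in\R^3 .
\]
The two terms are homogeneous of different degrees, so this field is zero only for $B=0$, $\mm=0$. A basis of $\mathrm{Lie}(\CO)$ consists of the dilation, the rotation and the two boosts, for which $(B\q)^t$ is
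\[
(x,y,r),\quad(-y,x,0),\quad(r,0,x),\quad(0,r,y).
\]
Their first two entries give $r\partial_r$, $\partial_\theta$, $r\partial_x$, $r\partial_y$. The three standard basis vectors $\mm$ give $-xr\partial_r$, $-yr\partial_r$, $-r^2\partial_r$. This is the list \eqref{eq:vf}.

The last sentence of the theorem, which concerns other families of curves, is Proposition \ref{prop:lie} below. \hfill$\square$

\appendix
\section{Appendix: Symmetries of third order ODEs}

The flow of a vector field $X$ in the plane moves curves, and hence their jets $(x,y,y',y'',\dots)$. The velocity of a jet depends linearly on $X$. So it is a linear condition on $X$ that its flow preserve an ODE, or fix a given jet.

\begin{proposition}[Lie]\label{prop:lie}
Let $\gamma$ be a solution curve of a smooth ODE $y'''=F(x,y,y',y'')$, and let $z_0\in\gamma$. The germs at $z_0$ of vector fields whose local flows take solution arcs near $\gamma$ to solution arcs form a space of dimension at most $7$.
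\end{proposition}

\begin{proof}
Suppose there are $8$ independent germs, and shorten $\gamma$ so that all of them are symmetries along it. Let $f(x;s,t)$ be the solution tangent to $\gamma$ at $x=s$ whose second derivative there exceeds that of $\gamma$ by $t$. For fixed $s$ and small $t$, call these solutions the {\em pencil} at that point of $\gamma$.

The function $h=\partial_tf|_{t=0}$ satisfies $h=h_x=0$ and $h_{xx}=1$ at $x=s$. Shortening $\gamma$ again, we have $h_{xx}>0$ for all $x,s$, hence $h>0$ for $x\ne s$. By the inverse function theorem,
\begin{equation}\label{eq:fol}
\text{\em the pencil at one point of $\gamma$ foliates a neighborhood of any other.}
\end{equation}

Choose two more points $z_1,z_2\in\gamma$, and impose the following linear conditions, in order, on a combination $X$ of the $8$ fields.
\begin{itemize}
\item The flow fixes $z_1$ and the slope of $\gamma$ there: $3$ conditions. By Lemma \ref{lem:tangent}, it then acts on the parameter $t$ of the pencil at $z_1$ by affine maps.
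\item This affine action is trivial: $2$ conditions. A solution is determined by its initial data, so $X$ is now tangent to each curve of this pencil, including $\gamma$.
\item $X(z_2)=0$: $1$ condition, since $X$ is tangent to $\gamma$. The flow then acts on the parameter of the pencil at $z_2$ by affine maps fixing $t=0$.
\item This action is trivial too: $1$ condition.
\end{itemize}
There are $7$ conditions, so some non-trivial combination $X$ satisfies them all, and is tangent to the curves of both pencils.

Let $z\notin\gamma$ be close to $z_0$. By \eqref{eq:fol}, $z$ lies on a curve of each pencil, with small non-zero parameter. The two curves are different: the second passes through $z_2$, while the first does not, again by \eqref{eq:fol}. If $X(z)\neq0$, both would contain an arc of the integral curve of $X$ through $z$. But different solutions cannot share an arc. Hence $X(z)=0$, and by continuity $X$ vanishes near $z_0$. This contradicts the independence of the $8$ germs.
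\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A.~D. Alexandrov, {\em A contribution to chronogeometry}, Canad. J. Math. 19 (1967), 1119--1128.

\bibitem{AS} S. Artstein-Avidan, B.~A. Slomka, {\em The fundamental theorems of affine and projective geometry revisited}, arXiv:1604.01762.

\bibitem{BJ} G. Bor, C. Jackman, {\em Revisiting Kepler: new symmetries of an old problem}, Arnold Math. J. (2023), doi:10.1007/s40598-022-00213-2; arXiv:2106.02823.

\bibitem{BPS} V.~M. Boyko, R.~O. Popovych, N.~M. Shapoval, {\em Equivalence groupoids of classes of linear ordinary differential equations and their group classification}, arXiv:1403.6062.

\bibitem{GG} F. Gonz\'alez-Gasc\'on, A. Gonz\'alez-L\'opez, {\em Symmetries of differential equations. IV}, J. Math. Phys. 24 (1983), doi:10.1063/1.525960.

\bibitem{Lie} S. Lie, {\em Vorlesungen \"uber continuierliche Gruppen}, edited by G. Scheffers, Teubner, Leipzig, 1893.

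\bibitem{O} P.~J. Olver, {\em Equivalence, Invariants, and Symmetry}, Cambridge University Press, 1995.

\bibitem{St} P. St\"ackel, {\em \"Uber Transformationen von Differentialgleichungen}, J. Reine Angew. Math. 111 (1893), 290--302.

\bibitem{Sz} R. Szmytkowski, {\em Dynamical quasi-symmetry of the classical Kepler--Coulomb problem and the conservation of the Laplace--Runge--Lenz vector}, arXiv:2610.04650.

\bibitem{Z} E.~C. Zeeman, {\em Causality implies the Lorentz group}, J. Math. Phys. 5 (1964), 490--493.

\end{thebibliography}

\end{document}
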